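# The essential spectrum of magnetic Schrödinger operators with arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Măntoiu, Purice and Richard computed the essential spectrum of $h(-i\nabla-A)+V$ for bounded smooth magnetic fields and bounded potentials, and asked for an extension to continuous unbounded fields. For a class of symbols of all positive orders, including $|p|^s$ and $\langle p\rangle^s$, we remove every assumption on the field. For all elliptic symbols we allow unbounded fields dominated by $V$, with a regularity exponent that cannot be lowered. The main tool is a measurable gauge transformation that maps any magnetic Sobolev space into an ordinary one, with constants independent of the field.

## 1. Previous results

Let $h$ be a real elliptic symbol of order $s>0$ and let $B=dA$. Theorem 1.11 of [MPR] states that the essential spectrum of $\mathfrak{Op}^A(h)+V$ is the closure of the union of the spectra of its asymptotic operators. It assumes that $B$ and all its derivatives are bounded, and that $V$ is bounded and uniformly continuous. The introduction of [MPR] leaves continuous unbounded $B$ and $V$ as its main open problem.

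The strongest related results that I know are the following.

* Lein, Măntoiu and Richard [LMR] allow $x$-dependent symbols, still for bounded smooth fields. Măntoiu and Nistor [MN] extend the algebraic framework to twisted groupoids.
* For $h=|p|^2$, Helffer and Mohamed [HM] allow unbounded fields whose derivatives of some order decay. Last and Simon [LS] treat a class of bounded fields.
* For $h=|p|^2$ and very general fields, Kondratiev, Maz'ya and Shubin [KMS] give criteria for discreteness and estimates for the bottom of the essential spectrum. They do not determine the set itself.
* Georgescu and Iftimovici [GI] prove a limit operator formula for operators affiliated to the untwisted algebra $BC_u(\mathbb R^N)\rtimes\mathbb R^N$. This covers general unbounded $V$ when $B=0$. Their Remark 1.3 lists magnetic fields that do not vanish at infinity as outside its scope.
* For band-dominated operators on lattices, Lindner and Seidel [LiS] show that no closure is needed in such formulae. I use their nested localization argument.

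## 2. New results

Throughout, $N\ge2$ and $P=-i\nabla$. Open balls are written $D(a,\rho)$, with $D_\rho=D(0,\rho)$, and $d\theta$ is the uniform probability measure on the unit sphere $\mathbb S$. A *gauge* is a measurable function of modulus one. We write $\tau_au=u(\cdot+a)$ and $T_a=\tau_aT\tau_a^*$.

### The operators

Let $A\in L^1_{\rm loc}(\mathbb R^N;\mathbb R^N)$ and $\theta\in\mathbb S$. On almost every line parallel to $\theta$, let $\phi_\theta$ be the primitive of $\theta\cdot A$ that vanishes on $\theta^\perp$. Then
$$\Pi_\theta=e^{i\phi_\theta}(\theta\cdot P)e^{-i\phi_\theta}$$
is a self-adjoint realization of $\theta\cdot(P-A)$. Any other primitive gives the same operator. It generates the magnetic translations $U(t\theta)=e^{it\Pi_\theta}$, where
$$U(y)u(x)=\omega(x,x+y)u(x+y),\qquad \omega(x,y)=e^{-i\int_{[x,y]}A}.$$
For $h(p)=\int\check h(y)e^{ip\cdot y}dy$, the quantization of [MPR] is $\mathfrak{Op}^A(h)=\int\check h(y)U(y)\,dy$.

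We use the classical decomposition into plane waves. A *profile of order $m>0$* for $h$ is a real Borel function $f$ such that $h(p)=\int f(\theta,\theta\cdot p)\,d\theta$ and, for some $0<\delta\le\min(1,m)$,
$$|f(\theta,0)|\le C,\qquad |f(\theta,t)-f(\theta,t')|\le C|t-t'|^\delta(\langle t\rangle+\langle t'\rangle)^{m-\delta}.\tag{1}$$
One may always decrease $\delta$ or increase $m$. Define the quadratic forms
$$E^A_m(u)=\int\|\langle\Pi_\theta\rangle^{m/2}u\|^2d\theta,\qquad K^A_f(u)=\int\langle u,f(\theta,\Pi_\theta)u\rangle\,d\theta .$$
For smooth $A$ and $u\in C_c^\infty$ we have $K_f^A(u)=\langle u,\mathfrak{Op}^A(h)u\rangle$; see §4.

Call $h$ *plane-wave elliptic of order $s$* if it has a profile of order $s$ with $f\ge c|t|^s-C$, where $c>0$. We fix such a profile. Examples, for every $s>0$, are $\langle p\rangle^s$ and $|Gp|^s$ with $G$ invertible, plus any real symbol of lower order (§4). For $A\in L^2_{\rm loc}$, the profile $Nt^2$ gives the usual form $\|(P-A)u\|^2$.

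Let $\Lambda^r$ be the Hölder space $C^r$ for noninteger $r$, and $W^{r,\infty}$ for integer $r$. Fix $r$ and a noninteger $\gamma$ with
$$r\ge0,\qquad r>s/2-2,\qquad \max(0,s/2-1)<\gamma<r+1 .$$
Call $(A,V)$ *regular* if $A\in C^\gamma_{\rm loc}$, $B\in\Lambda^r_{\rm loc}$ and $V\in L^\infty_{\rm loc}$. Every closed $B\in\Lambda^r_{\rm loc}$ has such a potential, by (7) below. For $s<4$ one can take $r=0$, so that $B$ need only be locally bounded.

We assume one of the following.

**(I)** $h$ is plane-wave elliptic of order $s$, $A\in L^1_{\rm loc}$ is arbitrary, and $V:\mathbb R^N\to[-C,+\infty]$ is measurable.

**(II)** $h$ is any real elliptic symbol of order $s>0$, that is, $|\partial^\nu h|\le C_\nu\langle p\rangle^{s-|\nu|}$ and $h\ge c|p|^s-C$. The pair $(A,V)$ is regular, and
$$V(x)\ge M\|B\|_{\Lambda^r(D(x,1))}^{s/2}-C$$
for some $C$, where $M=M(h,r)$ is fixed in §4.

The hypotheses of [MPR] imply (II). In both cases $q(u)=K_f^A(u)+\int V|u|^2$ defines a closed semibounded form on
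$$\mathcal Q=\Big\{u\in L^2:\ \|u\|_{\mathcal Q}^2:=E_s^A(u)+\int V_+|u|^2<\infty\Big\}.$$
In case (II) it is defined by closure from $C_c^\infty$. Let $H$ be the associated self-adjoint operator in the $L^2$-closure of $\mathcal Q$. Functions of $H$ are extended by zero to $L^2$. Adding a constant to $V$, we assume $H\ge1$ and put $R=H^{-1}$.

We say that $T_n\to T$ *locally* if $\|(T_n-T)1_{D_\rho}\|\to0$ for every $\rho$. Suppose that $|a_n|\to\infty$ and that $\bar g_nR_{a_n}g_n\to S$ locally for some gauges $g_n$. We then call $H'=S^{-1}$, acting in $(\ker S)^\perp$, a *limit operator along $(a_n)$*. If $S=0$, its spectrum is empty. The same definition applies to nets.

### Statements

**Theorem A.** For each $s>0$ there are $\alpha,C>0$, depending only on $N$ and $s$, with the following property. For every $A\in L^1_{\rm loc}$ there is a gauge $g$ such that
$$\|\bar gu\|_{H^\alpha(\mathbb R^N)}^2\le C\,E^A_s(u)\qquad\text{for all }u\in L^2 .$$

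The diamagnetic inequality gives such a bound with a phase that depends on $u$. Here a single phase works for all $u$.

**Theorem B.** Assume (I) or (II).

1. For the gauge of Theorem A, $\bar gHg$ is affiliated to the untwisted algebra $BC_u(\mathbb R^N)\rtimes\mathbb R^N$.
2. Every sequence tending to infinity has a subsequence along which a limit operator exists. Limit operators along the same sequence have the same spectrum.
3. With the union over all limit operators, and without closure,
$$\sigma_{\rm ess}(H)=\bigcup_{H'}\sigma(H').$$
4. Let $\mathcal F$ be a filter base of measurable sets tending to infinity. Suppose that $\eta\in C_0(\mathbb R)$ vanishes on the spectra of all limit operators along nets that are eventually in each $W\in\mathcal F$. Then
$$\inf_{W\in\mathcal F}\ \sup_{t\in\mathbb R}\|1_We^{-itH}\eta(H)\|=0.$$

The formula becomes explicit for a large class of unbounded fields. For regular data, $\sigma(H)$ depends only on $(B,V)$, and we write $H(B,V)$. Put $B_n=\tau_{a_n}B$ and $V_n=\tau_{a_n}V$, and consider three types of sequences $|a_n|\to\infty$:

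* **(a)** $B_n$ is bounded in $\Lambda^r_{\rm loc}$, $V_n$ is bounded in $L^\infty_{\rm loc}$, and both converge as distributions. Let $\Omega$ be the set of all limits $(B',V')$ obtained in this way.
* **(b)** $V_n\to+\infty$ locally in measure.
* **(c)** $B_n/M_n\to B_*$ in $L^1_{\rm loc}$ for some $M_n\to\infty$, and $B_*\neq0$ almost everywhere.

Call a vector-valued $F\in C^\ell$, $\ell\ge1$, *tame of order $\ell$* if $|\nabla^\ell F|\le C(1+\sum_{j<\ell}|\nabla^jF|)$.

**Theorem C.** Assume (I) or (II), with $(A,V)$ regular. If every sequence tending to infinity has a subsequence of type (a), (b) or (c), then
$$\sigma_{\rm ess}(H(B,V))=\bigcup_{(B',V')\in\Omega}\sigma(H(B',V')).\tag{2}$$
The condition on sequences holds whenever
$$B=B_0+B_1,\qquad V=V_0+\sum_{j=1}^J|W_j|^{\kappa_j},$$
where $B_0\in\Lambda^r(\mathbb R^N)$, $B_1$ is tame of order at least $r$, $V_0\in L^\infty$, the $W_j$ are tame, and $\kappa_j>0$.

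For example, take $h=|p|^2$ or $h=\langle p\rangle$. Then (2) holds for all uniformly continuous $B$ and $V\ge-C$, bounded or not, since mollification splits such functions into a tame part and a bounded part. It also holds for bounded measurable perturbations of polynomial fields, and for fields such as $e^{x_1}dx_1\wedge dx_2$. Theorem C contains the formula of [HM], as recalled in [MPR, §5.2], and Theorem 1.11 of [MPR].

The restrictions in (II) and in Theorem C are needed.

**Theorem D.** Let $N=2$.

1. There are an elliptic polynomial $h$ of degree four, a smooth field $B\to+\infty$ with bounded derivatives of all positive orders, and $\mu>0$, with the following property. The operator $\mathfrak{Op}^A(h)+\mu B^2$ on $C_c^\infty$ has self-adjoint extensions, and $0$ lies in the essential spectrum of each of them.
2. Let $h=\langle p\rangle^s$ and $0\le r'<s/2-2$. There is a smooth field with $\|B\|_{\Lambda^{r'}(D(x,1))}\to0$ as $|x|\to\infty$, for which $\sigma_{\rm ess}(H(B,0))=\emptyset$.

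In part 1, $\Omega$ is empty. So (2) fails for general elliptic symbols and unbounded fields, and $M$ in (II) cannot be an arbitrary positive constant. In part 2, formula (2) would give $[1,\infty)$. So the exponent $s/2-2$ cannot be lowered, and continuity of $B$ does not suffice when $s>4$.

I do not treat the endpoint $r=s/2-2$ or $x$-dependent symbols. Outside the setting of Theorem C, I do not classify the limit operators.

## 3. Proof of Theorem A

Put $\beta=\min(s,1)/2$ and $du(x,y)=u(x)-\omega(x,y)u(y)$. Polar coordinates and the spectral theorem give
$$\iint\frac{|du(x,y)|^2}{|x-y|^{N+2\beta}}\,dx\,dy=c\int\big\||\Pi_\theta|^\beta u\big\|^2d\theta\le CE_s^A(u).$$
Tile $\mathbb R^N$ by unit cubes $Q$. Let $\mathcal H_Q\subset L^2(Q)$ be the Hilbert space with norm
$$\|u\|_Q^2=\int_Q|u|^2+\iint_{Q\times Q}\frac{|du|^2}{|x-y|^{N+2\beta}} .$$
Then $\sum_Q\|u\|_Q^2\le CE_s^A(u)$. Since $\big||u(x)|-|u(y)|\big|\le|du|$, the Sobolev inequality gives
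$$\|u\|_{L^p(Q)}\le C\|u\|_Q,\qquad 2\le p\le 2N/(N-2\beta).\tag{3}$$

**Step 1: an extremal function.** Let $T_tu(x)$ be the mean of $\omega(x,y)u(y)$ over $y\in Q\cap D(x,t)$, for $t<1$. This operator has a bounded kernel, and $\|u-T_tu\|_{L^2(Q)}\le Ct^\beta\|u\|_Q$. Hence $\mathcal H_Q$ embeds compactly in $L^2(Q)$. We can therefore choose $w$ maximizing $\|w\|_{L^1(Q)}$ on the closed unit ball of $\mathcal H_Q$. Note that $\|w\|_1\le1$.

We claim that, with the convention $0/0=0$,
$$\int_Q\frac{|u|^2}{|w|}\le2\|u\|_Q^2\qquad(u\in\mathcal H_Q).\tag{4}$$
This is a change of density in the spirit of the little Grothendieck theorem. Averaging over $\zeta$ in the unit circle and using maximality, we get
$$\operatorname{Av}_\zeta\|w+\varepsilon\zeta u\|_1\le\|w\|_1\big(\operatorname{Av}_\zeta\|w+\varepsilon\zeta u\|_Q^2\big)^{1/2}\le\|w\|_1+\tfrac12\varepsilon^2\|u\|_Q^2 .$$
The function $\varepsilon^{-2}(\operatorname{Av}_\zeta|w+\varepsilon\zeta u|-|w|)$ is nonnegative. Since $\Delta|z|=1/|z|$ on $\mathbb C\setminus\{0\}$, it converges pointwise to $|u|^2/(4|w|)$ as $\varepsilon\to0$. This includes the value $+\infty$ where $w=0\ne u$. Fatou's lemma proves (4). In particular, $u=0$ almost everywhere on $\{w=0\}$.

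**Step 2: the gauge on one cube.** Put $g=w/|w|$ where $w\ne0$, and $g=1$ elsewhere. If $w(x)\neq0$, then
$$|dg(x,y)|\le2\min\big(1,|dw(x,y)|/|w(x)|\big).$$
For $v=\bar gu$ we have $v(x)-v(y)=u(x)\,\overline{dg(x,y)}+\overline{\omega(x,y)g(y)}\,du(x,y)$. Hence, for $0<\vartheta<1/3$,
$$|v(x)-v(y)|\le|du(x,y)|+2|u(x)|\,|w(x)|^{-\vartheta}|dw(x,y)|^\vartheta .$$
Choose $\vartheta$ so small that $p=(2-4\vartheta)/(1-3\vartheta)>2$ is allowed in (3). Then choose $0<\alpha<\min(\beta\vartheta,\frac12-\frac1p)$.

Let $\Gamma(x)=\int_Q|dw|^2|x-y|^{-N-2\beta}dy$, so that $\int_Q\Gamma\le1$. Because $\alpha<\beta\vartheta$, Hölder's inequality gives
$$\int_Q|dw|^{2\vartheta}|x-y|^{-N-2\alpha}dy\le C\,\Gamma(x)^\vartheta.$$
A second application, together with (3) and (4), gives
$$\int_Q|u|^2|w|^{-2\vartheta}\Gamma^\vartheta\le\Big(\int_Q\frac{|u|^2}{|w|}\Big)^{2\vartheta}\Big(\int_Q\Gamma\Big)^{\vartheta}\|u\|_{L^p(Q)}^{2-4\vartheta}\le C\|u\|_Q^2 .$$
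Therefore $\iint_{Q\times Q}|v(x)-v(y)|^2|x-y|^{-N-2\alpha}\le C\|u\|_Q^2$.

**Step 3: gluing.** Define $g$ in this way on every cube. Pairs $x,y$ in different cubes contribute to the squared $H^\alpha$ seminorm of $v$ at most
$$C\sum_Q\int_Q|u|^2\operatorname{dist}(x,\partial Q)^{-2\alpha}dx\le C\sum_Q\|u\|_{L^p(Q)}^2,$$
because $\alpha<\frac12-\frac1p$. Now use (3) and sum over $Q$. ∎

## 4. Construction of the operators

### Profiles

**Lemma 1.** Let $0<\kappa\le\min(1,s)$. Let $h$ be real and smooth away from $0$, with
$$|\partial^\nu(h-h(0))|\le C_\nu|p|^{\kappa-|\nu|}\langle p\rangle^{s-\kappa}\quad\text{for all }\nu.$$
For any $m>s$ and $0<\delta<\kappa$, $h$ has a profile satisfying (1). Its constant is controlled by $|h(0)|$ and the $C_\nu$.

*Proof.* A dyadic partition gives $h=h(0)+\sum_{j\in\mathbb Z}c_jh_j(2^{-j}p)$. Here $c_j=\max(2^{j\kappa},2^{js})$, and the $h_j$ are bounded in $C_c^\infty$ of a fixed annulus. By polar coordinates, $h_j(p)=\int F_j(\theta,\theta\cdot p)\,d\theta$, where
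$$F_j(\theta,t)=|\mathbb S|\operatorname{Re}\int_0^\infty e^{it\rho}\,\check h_j(\rho\theta)\rho^{N-1}d\rho .$$
The functions $F_j$ and each of their $t$-derivatives are bounded uniformly in $j$ and $\theta$. For $j<0$, the function $c_jF_j(\theta,2^{-j}t)$ therefore satisfies (1) with constant $C2^{j(\kappa-\delta)}$.

For $j\ge0$, let $d$ be the integer with $d<m\le d+1$. Subtract from $F_j$ its Taylor polynomial of degree $d$ at $t=0$, and call the result $G_j$. It still represents $h_j$, because all derivatives of $h_j$ vanish at $0$. If $d\ge1$, then $|\partial_tG_j|\le C\min(|t|^{d-1},|t|^d)\le C|t|^{m-1}$. If $d=0$, then $G_j$ is bounded and Lipschitz, hence $m$-Hölder. In both cases
$$|G_j(\theta,t)-G_j(\theta,t')|\le C|t-t'|^\delta(|t|+|t'|)^{m-\delta}.$$
So $c_jG_j(\theta,2^{-j}t)$ satisfies (1) with constant $C2^{j(s-m)}$. Sum over $j$. ∎

We have $|Gp|^s=c\int|G^T\theta\cdot p|^sd\theta$. A change of variables on $\mathbb S$ gives a profile $a(\theta)|t|^s$ with $a$ positive and continuous. Lemma 1 supplies profiles of order less than $s$ for lower-order symbols and for $\langle p\rangle^s-|p|^s$. This justifies the examples in §2.

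From now on fix $\delta$ and $\varrho$ with
$$0<\delta<\min(1,s),\qquad \max(1,s/2)+\delta<\varrho<1+\gamma,$$
and a profile satisfying (1) with $s\le m<s+\delta$. In case (I), take the given profile, $m=s$ and $\delta$ small. In case (II), use Lemma 1.

### Localization

Since $e^{-ikx}\Pi_\theta e^{ikx}=\Pi_\theta+\theta\cdot k$, (1) gives
$$|K_f^A(e^{ikx}u)-K_f^A(u)|\le C|k|^\delta\langle k\rangle^mE^A_{m-\delta}(u)\qquad\text{if }E_m^A(u)<\infty.\tag{5}$$
Fix a real $\chi\in C_c^\infty(D_1)$ with $\|\chi\|_2=\|\hat\chi\|_2=1$, and put $\chi_{L,a}=L^{-N/2}\chi((\cdot-a)/L)$. For bounded $T$, Plancherel's theorem in $a$ gives the IMS-type identity
$$T^{(L)}:=\int\chi_{L,a}T\chi_{L,a}\,da=\int|\hat\chi(k)|^2e^{-ikx/L}Te^{ikx/L}dk .$$
By truncation and monotone convergence for $f_\pm$, it extends to the forms $K_f^A$. Since $m-\delta<s$, (5) yields, for every $\varepsilon>0$,
$$\Big|\int K_f^A(\chi_{L,a}u)\,da-K_f^A(u)\Big|\le\varepsilon E_s^A(u)+C_{\varepsilon,L}\|u\|^2 .\tag{6}$$
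Both (5) and (6) also apply to $E_s^A$, whose profile is $\langle t\rangle^s$. The constants do not depend on $A$.

### Regular potentials

We use the following result of Costabel and McIntosh [CM, §3]. Average the transversal gauge over its base point against a smooth probability density supported in $D_1$. The resulting operator $\mathcal P$ is pseudodifferential of order $-1$, and $d\mathcal PB=B$ for closed $B$. For $\rho\ge1$, the restriction of $\mathcal PB$ to $D_\rho$ depends only on $B|_{D_\rho}$. The standard Hölder estimates for pseudodifferential operators then give
$$\|\mathcal PB\|_{C^{\gamma'}(D_\rho)}\le C\|B\|_{\Lambda^r(D_{\rho+1})}\qquad(0<\gamma'<r+1).\tag{7}$$

Two $C^\gamma_{\rm loc}$ potentials with the same field differ by the gradient of a $C^{1+\gamma}_{\rm loc}$ function. The corresponding gauge intertwines the operators $\Pi_\theta$ and preserves $\mathcal D:=C_c^{1+\gamma}(\mathbb R^N)$.

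**Lemma 2.** Let $A,A'$ range over a bounded subset of $C^\gamma(D_{\rho+1})$, and put $\sigma=(m-\delta)/2<s/2$. For $u$ supported in $D_\rho$,
$$E_t^A(u)\asymp\|u\|^2_{H^{t/2}}\qquad(u\in L^2,\ 0\le t\le m),\tag{8}$$
$$|K_f^A(u)-K_f^{A'}(u)|\le C\|A-A'\|_{C^\gamma(D_{\rho+1})}\|u\|_{H^\sigma}^2\qquad(u\in\mathcal D).\tag{9}$$

*Proof.* Let $\zeta\in C_c^\infty(D_{\rho+1})$ equal $1$ on $D_\rho$. On lines parallel to $\theta$, the functions $\zeta e^{\pm i\phi_\theta}$ are uniformly bounded in $C^{1+\gamma}$, hence in $H^\varrho(\mathbb R)$. They are therefore uniformly bounded multipliers of $H^{t/2}(\mathbb R)$. Integrating over lines and directions, and using $\int\langle\theta\cdot p\rangle^td\theta\asymp\langle p\rangle^t$, proves (8).

For (9) we use a one-dimensional estimate, valid for $v_1,v_2\in H^{m/2}(\mathbb R)$:
$$|\langle v_1,[f(\theta,P),\psi]v_2\rangle|\le C\|\psi\|_{H^\varrho}\|v_1\|_{H^\sigma}\|v_2\|_{H^\sigma}.\tag{10}$$
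In Fourier variables, the kernel of the commutator is a multiple of $(f(\theta,t)-f(\theta,t'))\hat\psi(t-t')$. By (1),
$$|f(\theta,t)-f(\theta,t')|\le C|t-t'|^\delta\langle t\rangle^\sigma\langle t'\rangle^\sigma+C|t-t'|^{\delta+\sigma}(\langle t\rangle^\sigma+\langle t'\rangle^\sigma).$$
Apply Young's inequality to each term. For the first, use $|t|^\delta\hat\psi\in L^1$. For the second, use $|t|^{\delta+\sigma}\hat\psi\in L^1$ if $\sigma\le1/2$. If $\sigma>1/2$, use $|t|^{\delta+\sigma}\hat\psi\in L^2$ and $\|\hat v_i\|_1\le C\|v_i\|_{H^\sigma}$. This proves (10).

On each line put $v=e^{-i\phi'_\theta}u$ and $\psi=\zeta(e^{i(\phi'_\theta-\phi_\theta)}-1)$. Then $e^{-i\phi_\theta}u=(1+\psi)v$, $|1+\psi|^2v=v$, and $\|\psi\|_{H^\varrho}\le C\|A-A'\|_{C^\gamma}$. The difference of the two forms on this line is $\langle(1+\psi)v,[f(\theta,P),\psi]v\rangle$. Apply (10) and integrate. ∎

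Suppose that $A$ is smooth and $u\in C_c^\infty$. Then $\langle u,U(y)u\rangle$ is a test function of $y$, so it equals $\int e^{iy\cdot p}W(p)\,dp$ with $W$ in the Schwartz class. Restricting to $y=t\theta$ shows that the spectral measure of $\Pi_\theta$ in the state $u$ is the image of $W\,dp$ under $p\mapsto\theta\cdot p$. Consequently
$$K_f^A(u)=\int hW=\langle u,\mathfrak{Op}^A(h)u\rangle .$$
Now mollify $A$ and $u$, and apply Lemma 2 with a slightly smaller $\gamma$. It follows that for $A\in C^\gamma_{\rm loc}$ and $u\in\mathcal D$, the number $K_f^A(u)$ does not depend on the profile. We then write $K_h^A(u)$.

**Lemma 3.** Let $h$ be a real elliptic symbol of order $s$, $A\in C^\gamma_{\rm loc}$ and $B\in\Lambda^r_{\rm loc}$. Put $b(x)=1+\|B\|^{s/2}_{\Lambda^r(D(x,1))}$. There are $c,C_0>0$, independent of $A$, such that for $u\in\mathcal D$,
$$cE_s^A(u)-C_0\int b|u|^2\le K_h^A(u)\le C_0E_s^A(u)+C_0\int b|u|^2 .$$

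*Proof.* For $\lambda\ge1$ let $h_\lambda=\lambda^{-s}h(\lambda\,\cdot)$. Then $h_\lambda\ge c|p|^s-C$ and $|\partial^\nu h_\lambda|\le C_\nu(\lambda^{-1}+|p|)^{s-|\nu|}$. Hence Lemma 1 applies uniformly in $\lambda$, with $\kappa=\min(1,s)$.

First let $u$ be supported in $D(a,1)$, and suppose that $\|B\|_{\Lambda^r(D(a,3))}\le1$. Translate $a$ to $0$ and pass to the potential $\mathcal PB$. By (7) and (9) with $A'=0$, the form $K^A_{h_\lambda}(u)$ differs from $\langle u,h_\lambda(P)u\rangle$ by at most $C\|u\|_{H^\sigma}^2$. Since $\sigma<s/2$, (8) gives
$$cE_s^A(u)-C\|u\|^2\le K^A_{h_\lambda}(u)\le CE_s^A(u).\tag{11}$$
By (6) with $L=1$, (11) remains true, with new constants, for every $u\in\mathcal D$ such that $\|B\|_{\Lambda^r}\le1$ on the $4$-neighbourhood of $\operatorname{supp}u$.

Now let $B$ be general and let $u$ be supported in $D(a,1/4)$. Put
$$\lambda=16\big(1+\|B\|_{\Lambda^r(D(a,1/2))}\big)^{1/2},\qquad A^\lambda=\lambda^{-1}A(\cdot/\lambda),\qquad u^\lambda=\lambda^{-N/2}u(\cdot/\lambda).$$
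The field $\lambda^{-2}B(\cdot/\lambda)$ has norm at most $1$ on the $4$-neighbourhood of $\operatorname{supp}u^\lambda$. Moreover,
$$K_h^A(u)=\lambda^sK_{h_\lambda}^{A^\lambda}(u^\lambda),\qquad \lambda^sE_s^{A^\lambda}(u^\lambda)\asymp E_s^A(u)+\lambda^s\|u\|^2,$$
and $\lambda^s\le Cb$ on $D(a,1/4)$. So (11) proves the lemma for such $u$. Finally, (6) with $L=1/4$ removes the restriction on the support. ∎

We set $M=2C_0$ in (II).

### The closed form

The space $\mathcal Q$ is complete by Fatou's lemma. The cutoff $\psi_L(x)=\int|\hat\chi(k)|^2e^{ikx/L}dk$ belongs to $C_c^\infty(D_{2L})$, and $\psi_L(0)=1$. By (5) and Jensen's inequality,
$$\|\psi_Lu\|_{\mathcal Q}^2\le(1+CL^{-\delta})\|u\|_{\mathcal Q}^2\qquad(L\ge1).$$
Since $\psi_Lu\to u$ in $L^2$, it follows that $\psi_Lu\to u$ in $\mathcal Q$. For regular data, (8) and mollification then show that $C_c^\infty$ is dense in $\mathcal Q$.

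After adding a constant to $V$, we have $q(u)\asymp\|u\|_{\mathcal Q}^2$. In case (I) this is immediate. In case (II) it holds on $\mathcal D$ by Lemma 3, and $q$ extends to $\mathcal Q$ by continuity. Thus $q$ is closed and, by (5),
$$q\ge\|\cdot\|^2,\qquad q\ge cE_s^A,\qquad q(e^{ikx}u)\le(1+C|k|^\delta\langle k\rangle^m)\,q(u).\tag{12}$$
The added constant and the constants in (12) depend on $(A,V)$ only through the constant in the lower bound for $V$. Jensen's inequality also gives
$$q(\psi_Lu)\le(1+CL^{-\delta})q(u).\tag{13}$$
We shall use the variational formula
$$\langle F,RF\rangle^{1/2}=\sup\{|\langle F,u\rangle|:\ q(u)\le1\}.\tag{14}$$

## 5. Proof of Theorem B

Call a bounded operator $T$ *quasilocal* if $\|e^{-ikx}Te^{ikx}-T\|\to0$ as $k\to0$. Such operators form a $C^*$-algebra. Any bound on this norm is preserved by translations, gauge transformations and weak limits. By (12) and (14), $R$ is quasilocal.

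For quasilocal $T$, the number $\varepsilon_T(L)=\|T-T^{(L)}\|$ tends to $0$ as $L\to\infty$. We need two consequences.

**(Q1)** The operator $T^{(L)}$ enlarges supports by at most $2L$, so $\|1_{D_{\rho+2L}^c}T1_{D_\rho}\|\le\varepsilon_T(L)$. In a bounded, uniformly quasilocal family, local convergence is therefore equivalent to $\|1_{D_\rho}(T_n-T)1_{D_\rho}\|\to0$ for all $\rho$. It is also preserved by products, and hence by continuous functions of self-adjoint operators.

**(Q2)** Let $G$ be self-adjoint and quasilocal, and let $\|u\|=1$. Since $\int\|\chi_{L,a}u\|^2da=1$, some vector $v=\chi_{L,a}u/\|\chi_{L,a}u\|$ satisfies $\langle v,Gv\rangle\le\langle u,Gu\rangle+\varepsilon_G(L)$.

**Part 1.** Let $T=\bar gRg$. It is quasilocal. Since $q(RF)\le\|F\|^2$, Theorem A shows that $T:L^2\to H^\alpha$ is bounded. Hence $\|(\tau_y-1)T\|\to0$ as $y\to0$. For self-adjoint $T$, this property and quasilocality characterize membership in $BC_u\rtimes\mathbb R^N$ [GI, §1].

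**Part 2.** Given $(a_n)$, pass to a subsequence with $T_{a_n}\to S$ weakly. Let $J=1_{\{|P|\le\lambda\}}$. Then $\|T_a-JT_aJ\|\le C\lambda^{-\alpha}$, and the same bound holds for $S$. Since $J1_{D_\rho}$ is compact, $1_{D_\rho}J(T_{a_n}-S)J1_{D_\rho}\to0$ in norm. By (Q1), $T_{a_n}\to S$ locally. Thus $\{T_a\}$ is relatively compact for local convergence, which is metrizable.

If $\bar g_nR_{a_n}g_n\to S$ locally, then
$$\operatorname{dist}(\mu,\sigma(S))=\lim_{\rho\to\infty}\lim_{n\to\infty}\inf\{\|(R_{a_n}-\mu)v\|:\ v\in L^2(D_\rho),\ \|v\|=1\}.\tag{15}$$
The right side does not involve the gauges, so $\sigma(S)$ depends only on $(a_n)$.

**Part 3.** Let $\mu\ne0$. Suppose that $\mu\in\sigma(S)$ for some limit $S$. Then (15) gives approximate eigenvectors of $R$ whose supports escape to infinity. Hence $\mu\in\sigma_{\rm ess}(R)$.

Conversely, let $\mu\in\sigma_{\rm ess}(T)$ and put $G=(T-\mu)^2$. Since $1_{D_\rho}T$ is compact and $\mu\neq0$, a singular Weyl sequence tends to zero in $L^2_{\rm loc}$. So there are unit vectors $u_n$ that vanish on $D_n$ and satisfy $\langle u_n,Gu_n\rangle\le2^{-n}$.

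We now argue as in [LiS]. Choose $L_j$ with $\varepsilon_G(L_j)\le2^{-j}$. Apply (Q2) successively at the scales $L_n,\dots,L_1$, starting from $u_n$. This produces unit vectors $u_{n,n},\dots,u_{n,1}$ with decreasing supports, such that
$$\operatorname{diam}\operatorname{supp}u_{n,j}\le2L_j,\qquad \langle u_{n,j},Gu_{n,j}\rangle\le2^{-n}+\sum_{i=j}^n2^{-i}=2^{1-j}.$$
Pick $a_n\in\operatorname{supp}u_{n,1}$. Then $|a_n|\ge n$, and $\tau_{a_n}u_{n,j}\in L^2(D_{2L_j})$ for all $j\le n$. Let $S$ be a local limit of a subsequence of $T_{a_n}$. By (15), $\operatorname{dist}(\mu,\sigma(S))^2\le2^{1-j}$ for every $j$. Hence $\mu\in\sigma(S)$. Taking reciprocals proves part 3.

**Part 4.** Write $F=\bar g\eta(H)g=\varphi(T)$, where $\varphi(\mu)=\eta(1/\mu)$ and $\varphi(0)=0$. Suppose that $\|F^*1_W\|>\varepsilon>0$ for all $W\in\mathcal F$. Apply (Q2) to $-FF^*$, with one sufficiently large $L$. For each $W$ we obtain $a_W\in W$ and a unit vector $v_W\in L^2(D(a_W,2L))$ with $\|F^*v_W\|\ge\varepsilon/2$.

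A subnet of $T_{a_W}$ converges locally to some $S$, and (Q1) gives $\varphi(S)\neq0$. This contradicts the hypothesis on $\eta$. Finally, $\|1_We^{-itH}\eta(H)\|=\|1_W\eta(H)\|=\|F^*1_W\|$ for all $t$. ∎

## 6. Proof of Theorem C

Let $q_n$ be the form of the translated data, and let $R_n$ be its resolvent.

**Type (a).** Choose the potentials $A_n=\mathcal PB_n$ and $A'=\mathcal PB'$. Then $R_n$ is gauge equivalent to $R_{a_n}$. By (7) with $\gamma'>\gamma$ and compactness, $A_n\to A'$ in $C^\gamma_{\rm loc}$.

The limit data satisfy the same hypothesis with the same constants. In case (II) this follows from lower semicontinuity of the $\Lambda^r$ norm and Fatou's lemma. Let $q'$ and $R'$ be their form and resolvent.

Fix $\rho$, and let $F\in L^2(D_\rho)$ be a unit vector. We have $|\langle F,(1-\psi_L)u\rangle|\le C\rho L^{-1}\|u\|$. By (13), restricting the supremum in (14) to $u$ supported in $D_{2L}$ changes it by $O(L^{-\delta})$. This is uniform in $F$ and $n$, and it also holds for $q'$.

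For fixed $L$ and such $u$, we claim that $|q_n(u)-q'(u)|\le o(1)\,q'(u)$, uniformly in $u$. For the kinetic term this follows from (8), (9) and density. For the potential term, (8) and Rellich's theorem show that the functions $|u|^2$ with $q'(u)\le1$ form a relatively compact subset of $L^1(D_{2L})$. Since $V_n\to V'$ weak-$*$ in $L^\infty(D_{2L})$, the claim follows.

Letting $n\to\infty$ and then $L\to\infty$ gives $\|1_{D_\rho}(R_n-R')1_{D_\rho}\|\to0$. By (Q1), $R_n\to R'$ locally.

**Types (b) and (c).** We show that $R_n\to0$ locally. It suffices to prove that $q_n(u_n)\le1$ implies $u_n\to0$ in $L^2_{\rm loc}$. By Theorem A we may assume that $|u_n|\to v$ in $L^2_{\rm loc}$. In case (b), the bound on $\int (V_n)_+|u_n|^2$ forces $v=0$.

In case (c), let $U_n$ be the magnetic translations of the translated potential. By Stokes' theorem and mollification, $U_n(y)U_n(z)U_n(-y-z)$ is multiplication by $e^{-i\Phi_n(x;y,z)}$, where
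$$\Phi_n(x;y,z)=\int_0^1\!\!\int_0^1 t_1\,B_n(x+t_1y+t_1t_2z)(y,z)\,dt_2\,dt_1 .$$
With $\beta$ as in §3, we have $\|(U_n(t\theta)-1)u\|\le2|t|^\beta\|\langle\Pi_\theta\rangle^{s/2}u\|$. For $(y,z)$ uniformly distributed in $D_1\times D_1$, each of $y$, $z$ and $y+z$ has a uniformly distributed direction. Hence
$$\iint_{D_1\times D_1}\big\|(e^{-i\Phi_n(\cdot;ty,tz)}-1)u_n\big\|^2dy\,dz\le Ct^{2\beta}.$$
Take $t=M_n^{-1/2}$. Then $\Phi_n(\cdot;ty,tz)\to\frac12B_*(\cdot)(y,z)$ in $L^1_{\rm loc}$, and Fatou's lemma gives
$$\int v(x)^2\iint_{D_1\times D_1}\big|e^{-iB_*(x)(y,z)/2}-1\big|^2dy\,dz\,dx=0 .$$
The inner integral is positive wherever $B_*(x)\ne0$. Thus $v=0$.

Formula (2) now follows from parts 2 and 3 of Theorem B.

**Tame data.** Let $F$ be tame of order $\ell$, and put $m_F=(1+\sum_{j<\ell}|\nabla^jF|^2)^{1/2}$. Then $|\nabla m_F|\le Cm_F$, so
$$e^{-C|x|}\le m_F(a+x)/m_F(a)\le e^{C|x|}.$$
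If $m_F(a_n)$ is bounded, then $\tau_{a_n}F$ is bounded in $C^\ell_{\rm loc}$.

If $m_F(a_n)\to\infty$, a subsequence of $\tau_{a_n}F/m_F(a_n)$ converges in $C^{\ell-1}_{\rm loc}$ to some $F_*$, and $\sum_{j<\ell}|\nabla^jF_*|^2>0$ everywhere. The gradient of a $C^1$ function vanishes almost everywhere on its zero set. Iterating this fact shows that $F_*\ne0$ almost everywhere.

Apply this alternative to $B_1,W_1,\dots,W_J$, passing to subsequences. If some $m_{W_j}(a_n)\to\infty$, we get type (b). If $m_{B_1}(a_n)\to\infty$, we get type (c). Otherwise weak-$*$ compactness gives type (a). ∎

**Recovering [MPR].** Under the hypotheses of [MPR], $\mathfrak{Op}^A(h)$ is essentially self-adjoint on the Schwartz space in the transversal gauge [IMP], and hence on $C_c^\infty$. So their operator is our $H$.

The set $\Omega$ consists of the limits of the translates of $(B,V)$ at the points of their boundary $F_{\mathcal A}$. It contains the pair $(B_F,V_F)$ attached to each quasi-orbit $F$. The pair attached to any other point of $F$ is a limit of translates of $(B_F,V_F)$. By the argument for type (a), its spectrum is contained in $\sigma(H(B_F,V_F))$.

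Thus (2) gives their Theorem 1.11, without the closure, for every covering by quasi-orbits. Part 4 of Theorem B, applied to the traces on $\mathbb R^N$ of the neighbourhoods of $F$, gives their non-propagation Theorem 1.12.

## 7. Proof of Theorem D

**Part 1.** Let $h=p_1^2p_2^2+\kappa(p_1^4+p_2^4)$ with $\kappa>0$. The operator $\mathfrak{Op}^A(h)$ is the symmetrized polynomial in $\Pi_1,\Pi_2$, where $\Pi_j=P_j-A_j$.

For $B=1$ and linear $A$, a metaplectic transformation turns $(\Pi_1,\Pi_2)$ into $(t,P_t)$, acting in one of the two variables. The operator becomes
$$\Big(\frac{tP_t+P_tt}{2}\Big)^2-\frac14+\kappa(t^4+P_t^4).$$
The dilation generator has spectrum $\mathbb R$, and the Schwartz space is a core for it. So for small $\kappa$, this globally elliptic operator on $L^2(\mathbb R)$ has a negative eigenvalue $-\mu$, with a Schwartz eigenfunction.

By scaling, for the constant field $n$ the operator $\mathfrak{Op}^A(h)+\mu n^2$ has a Schwartz null vector. Cutting it off gives a unit vector $v_n\in C_c^\infty(D_{\rho_n})$ whose image has norm at most $1/n$.

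Choose a smooth radial $B\ge1$ that tends to infinity and has bounded derivatives of all positive orders. Require also that $B=n$ on an annulus containing a disc of radius $\rho_n$, for each $n$. Translating the $v_n$ into these discs and changing gauge gives an orthonormal sequence in $C_c^\infty$ whose images under $\mathfrak{Op}^A(h)+\mu B^2$ tend to zero. So $0$ is in the essential spectrum of every self-adjoint extension.

In the gauge $A=a(|x|)(-x_2,x_1)$, the operator commutes with the conjugation $u\mapsto\overline{u(x_1,-x_2)}$. Self-adjoint extensions therefore exist, by von Neumann's theorem.

**Part 2.** Choose $\nu$ with $r'+1<\nu<s/2-1$, and put
$$A(x)=\langle x\rangle^{-\nu-1}\cos(|x|^2/2)\,(-x_2,x_1).$$
Then $\|B\|_{\Lambda^{r'}(D(x,1))}=O(|x|^{r'+1-\nu})\to0$.

Hypothesis (I) holds. By Theorem B it suffices to show the following: if $|a_n|\to\infty$, $A_n=\tau_{a_n}A$ and $E_s^{A_n}(u_n)\le C$, then $u_n\to0$ in $L^2_{\rm loc}$.

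By rotation invariance we may take $a_n=(\lambda,0)$, with $\lambda=\lambda_n\to\infty$. Multiplying by $\psi_L$, we may assume that all $u_n$ are supported in one ball. Since $s\ge2$ and $A_n\to0$ uniformly there, $u_n$ is bounded in $H^1$. So we may assume that $u_n\to u$ in $L^2$.

By Chebyshev's inequality there are directions $\theta^\pm$, depending on $n$, with $\pm\theta_2^\pm/\theta_1^\pm\in[1,2]$ and $\|\langle\Pi_{\theta^\pm}\rangle^{s/2}u_n\|\le C$. Let $\Psi=|x+a_n|^2/2$. On the ball, for $\theta=\theta^\pm$,
$$\theta\cdot A_n=\lambda^{-\nu}\big(\theta_2+O(\lambda^{-1})\big)\cos\Psi,\qquad\theta\cdot\nabla\Psi=\lambda\theta_1+\theta\cdot x,$$
where the error is $O(\lambda^{-1})$ in $C^1$. Integration by parts along lines gives primitives
$$\phi^\pm=\lambda^{-\nu-1}\Big(\frac{\theta_2^\pm}{\theta_1^\pm}\sin\Psi+O(\lambda^{-1})\Big).$$

Let $\varphi\in C_c^\infty$. Up to a constant phase, $e^{i\Psi}\varphi$ is $e^{i\lambda x_1}$ times a fixed test function. Hence $\|\langle\theta^\pm\cdot P\rangle^{-s/2}e^{i\Psi}\varphi\|=O(\lambda^{-s/2})$, and so
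$$\langle e^{i\Psi}\varphi,\,e^{-i\phi^\pm}u_n\rangle=O(\lambda^{-s/2}).$$
Subtract these two relations and multiply by $\lambda^{\nu+1}$. Since $\nu+1<s/2$ and the two slopes differ by at least $2$,
$$\int\bar\varphi\,e^{-i\Psi}\sin\Psi\;u_n\,dx\to0 .$$
By the Riemann–Lebesgue lemma, this integral tends to $(2i)^{-1}\int\bar\varphi u$. Hence $u=0$. ∎
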